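# The averaged alternating modified reflections method needs no constraint qualification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aragón Artacho and Campoy proved that the shadows of their AAMR method converge strongly to the projection onto $A\cap B$ under a constraint qualification, and that the governing sequence diverges when the qualification fails. We show that the shadows converge strongly to the projection whenever $A\cap B\neq\emptyset$, and we determine their behaviour when $A\cap B=\emptyset$. Under the original qualification we obtain the optimal last-iterate rates: $o(n^{-1/2})$ for the error and $o(n^{-1})$ for the residual. These results follow from a theorem on resolvent splittings of a strongly convex sum, which needs neither a fixed point nor a dual solution. It also answers a question of Davis and Yin on the Douglas–Rachford method.

## 1. Introduction

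Let $A,B$ be nonempty closed convex subsets of a real Hilbert space $H$, and let $q,w_0\in H$. The averaged alternating modified reflections (AAMR) method [1] iterates the map
$$T=(1-\alpha)I+\alpha(2\beta P_{B-q}-I)(2\beta P_{A-q}-I).$$
In terms of the *shadows* $a_n\in A$ and $b_n\in B$, it reads
$$
a_n=P_A(q+w_n),\quad b_n=P_B\big(q+2\beta(a_n-q)-w_n\big),\quad w_{n+1}=w_n-2\alpha\beta(a_n-b_n). \tag{1}
$$
The main theorem of [1], Theorem 4.1, takes $\alpha,\beta\in(0,1)$ and assumes
$$
A\cap B\ne\emptyset,\qquad q-P_{A\cap B}q\in (N_A+N_B)(P_{A\cap B}q), \tag{CQ}
$$
where $N_A,N_B$ are the normal cones. It concludes that $w_n$ converges weakly, $a_n-b_n\to0$, and $a_n\to P_{A\cap B}q$ strongly. If (CQ) fails, then $T$ has no fixed point and $\|w_n\|\to\infty$. The theorem then says nothing about the shadows.

### Previous results

**Convergence.** AAMR is the Douglas–Rachford (DR) method applied to strongly monotone modifications of the normal cones. It has been extended to resolvents of sums and to other splittings [2, 3, 12], under the corresponding form of (CQ).

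Without fixed points, Bauschke and Moursi [7] proved weak convergence of DR shadows. Burachik, Caldwell, Kaya, Moursi and Saurette [10] proved strong convergence under uniform monotonicity. Both assume that a *normal solution* exists, that is, a zero of a suitably shifted sum of the two operators. For AAMR with $A\cap B\neq\emptyset$, this assumption is exactly (CQ).

The closest results that do not assume a dual solution are the following.

- Ryu, Liu and Yin [16] prove, in finite dimensions and under strong duality, that DR objective values approach the optimum in mean and in limit inferior.
- Jiao, Jin, Lu and Wang [14] prove strong convergence of ADMM for one strongly convex function under consistent *linear* constraints.
- For $(\alpha,\beta)=(1,\frac12)$ and $w_0=0$, iteration (1) is Dykstra's algorithm. Bauschke and Borwein [5] determined its limiting behaviour for any two closed convex sets. This parameter pair lies outside the range of [1, Theorem 4.1].

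**Rates.** Assume that a fixed point exists and that one function is strongly convex. For general step sizes and relaxations, Davis and Yin [13, §2] bound the DR error by $o(n^{-1/4})$ at the last iterate and by $o(n^{-1/2})$ at the best iterate. They leave open whether the second rate holds for the whole sequence. Their general bound on the norm of the residual is $o(n^{-1/2})$.

Faster last-iterate bounds are known for unrelaxed DR with a restricted step size, in the dual setting of a smooth function [13]. Liu and Hu [15] recently found sharp objective bounds in that setting for a bounded range of step sizes.

### The main result

Let $v$ be the element of least norm in $\overline{A-B}$, and put $E=A\cap(B+v)$. Thus $E$ consists of the points of $A$ nearest to $B$. If the sets meet, then $v=0$ and $E=A\cap B$.

**Theorem 1.** *Let $0<\beta<1$ and $0<\alpha<\frac{1+\beta}{2\beta}$; in particular, every $\alpha\in(0,1]$ is allowed. For all $q,w_0\in H$, iteration (1) satisfies $a_n-b_n\to v$, and the following hold.*

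**(a)** *If $E=\emptyset$, then $\|a_n\|\to\infty$ and $\|b_n\|\to\infty$.*

**(b)** *If $E\neq\emptyset$, then $a_n\to a^*:=P_Eq$ and $b_n\to a^*-v$ strongly, and $\|a_n-b_n-v\|=o(n^{-1/2})$. In particular, $a_n\to P_{A\cap B}q$ whenever $A\cap B\ne\emptyset$.*

**(c)** *If (CQ) holds, then*
$$\|a_n-a^*\|=o(n^{-1/2}),\qquad \|a_n-b_n\|=o(n^{-1}).$$
*Moreover, for every $w^*\in\operatorname{Fix}T$ and every $n\ge0$,*
$$\sqrt{n+1}\,\|a_n-a^*\|+(n+1)\|a_n-b_n\|\le C(\alpha,\beta)\,\|w_0-w^*\|.$$

**(d)** *Suppose that $A\cap B\neq\emptyset$ and that, for some $\kappa>0$ and $0<\theta<1$,*
$$d(a,A\cap B)\le\kappa\, d(a,B)^\theta\quad\text{for all }a\in A\text{ with }\|a-q\|\le2\|a^*-q\|.$$
*Then $\|a_n-a^*\|=O(n^{-\theta/(4-2\theta)})$ and $\|a_n-b_n\|=O(n^{-1/(2-\theta)})$.*

Section 5 shows that (b) and (c) are optimal for every admissible $(\alpha,\beta)$. By the Łojasiewicz inequality [8, Corollary 2.6.7], the hypothesis of (d) holds for any two intersecting closed convex semialgebraic sets in $\mathbb R^d$.

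The limit $a_n-b_n\to v$ is essentially known; see [4, 6], and [11] for graph splittings of normal cones. The new assertions are (a)–(d), apart from the special cases described above, together with their optimality and the general Theorem 2 below.

The proof constructs a decreasing Lyapunov function that involves no dual solution. Its starting ingredients, a Bregman distance and the monotonicity of the residual, also appear in [14]. The summation in §3.4 is of the kind used in [13, 16].

## 2. A general theorem

Let $m\ge2$. Let $f_1,\dots,f_m:H\to(-\infty,+\infty]$ be proper and lower semicontinuous, with $f_i-\frac{\mu_i}2\|\cdot\|^2$ convex and $\mu_i\ge0$. For $x=(x^1,\dots,x^m)\in H^m$ put
$$F(x)=\sum_i f_i(x^i),\qquad D=\operatorname{diag}(\mu_1,\dots,\mu_m),\qquad \|x\|_D^2=\langle Dx,x\rangle .$$
Real matrices act blockwise on powers of $H$, and $\mathbf 1=(1,\dots,1)^\top$.

Fix $M\in\mathbb R^{k\times m}$, $L\in\mathbb R^{m\times m}$, and relaxation parameters $\lambda_n\in[\lambda_-,\lambda_+]\subset(0,\infty)$. We assume:

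- **(H1)** $\ker M=\mathbb R\mathbf 1$, the matrix $L$ is lower triangular with positive diagonal, and $\mathbf 1^\top L\mathbf 1=0$.
- **(H2)** $2D+L+L^\top-\lambda_+M^\top M\succeq\sigma I$ for some $\sigma>0$.

The inclusion $y\in\partial F(x)+Lx$ is solved by forward substitution:
$$x^i=\operatorname{prox}_{f_i/L_{ii}}\Big(L_{ii}^{-1}\big(y^i-\textstyle\sum_{j<i}L_{ij}x^j\big)\Big).$$
Hence $(\partial F+L)^{-1}$ is single-valued, everywhere defined, and Lipschitz with a constant depending only on $L$. Put $X(z)=(\partial F+L)^{-1}(M^\top z)$. Starting from any $z_0\in H^k$, iterate
$$
x_n=X(z_n),\qquad r_n=Mx_n,\qquad z_{n+1}=z_n-\lambda_nr_n. \tag{2}
$$

**Douglas–Rachford.** Take $M=(1\ \ {-1})$ and $L=\begin{pmatrix}1&0\\-2&1\end{pmatrix}$. Then (2) becomes
$$
x_n^1=\operatorname{prox}_{f_1}z_n,\qquad x_n^2=\operatorname{prox}_{f_2}(2x_n^1-z_n),\qquad z_{n+1}=z_n-\lambda_n(x_n^1-x_n^2). \tag{3}
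$$
Any step size can be absorbed into $f_1,f_2$. Here $L+L^\top=2M^\top M$. Testing at $\mathbf 1$ and computing the determinant shows that (H2) is equivalent to
$$
\mu_1+\mu_2>0,\qquad \lambda_+<2+\frac{2\mu_1\mu_2}{\mu_1+\mu_2}. \tag{4}
$$

**Graph splittings.** In the methods of [9], which include those of Ryu and of Malitsky and Tam, $\frac12(L+L^\top)$ is the Laplacian of a graph and $M^\top M$ is the Laplacian of a connected spanning subgraph. So (H1) holds and $L+L^\top\succeq2M^\top M$. Consequently (H2) holds as soon as $\lambda_+<2$ and some $\mu_i$ is positive.

Let $v$ be the element of least norm in $\overline{M(\operatorname{dom}F)}$, and put
$$\delta_n=\|r_n\|^2-\|v\|^2 .$$
The projection inequality gives
$$
\langle v,Mx-v\rangle\ge0\qquad(x\in\operatorname{dom}F), \tag{5}
$$
and therefore $\|r_n-v\|^2\le\delta_n$.

**Theorem 2.** *Assume (H1) and (H2).*

**(i)** *The sequence $\delta_n$ decreases to $0$. If $v\notin M(\operatorname{dom}F)$, then $F(x_n)\to+\infty$.*

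*Suppose now that $v\in M(\operatorname{dom}F)$. Let $p$ be the unique minimizer of $F$ on $\{x:Mx=v\}$, and define the penalty gap*
$$\omega(t)=\sup_{x\in\operatorname{dom}F}\Big\{F(p)-F(x)-\frac t2\big(\|Mx\|^2-\|v\|^2\big)\Big\},\qquad t\ge1 .$$

**(ii)** *The function $\omega$ is finite and decreases to $0$, and*
$$
\|x_n-p\|^2+n\delta_n=O\Big(\frac1n\Big(1+\sum_{j=1}^n\omega(j)\Big)\Big). \tag{6}
$$
*In particular, $x_n\to p$ strongly and $\delta_n=o(1/n)$. Also $F(x_n)\to F(p)$.*

**(iii)** *If $0\in\sum_i\partial f_i(p^i)$, then*
$$\|x_n-p\|^2=o(1/n),\qquad \delta_n=o(1/n^2),\qquad |F(x_n)-F(p)|=o(1/n).$$
*This applies, with $v=0$, whenever (2) has a fixed point $z^*$. In that case*
$$
\|x_n-p\|^2+(n+1)\|r_n\|^2\le \frac{C\|z_0-z^*\|^2}{n+1}, \tag{7}
$$
*where $C$ depends only on $D,L,M,\lambda_\pm$.*

**(iv)** *For $0<s<1$, we have $\omega(t)=O(t^{-s})$ if and only if $\delta_n=O(n^{-1-s})$. In that case $\|x_n-p\|^2=O(n^{-s})$.*

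If $\bigcap_i\operatorname{dom}f_i\neq\emptyset$, then $v=0$, and (ii) says that every component of $x_n$ converges strongly to the minimizer of $\sum_if_i$. Part (iii), applied to (3), answers the question of Davis and Yin affirmatively, for every step size and all $\lambda_n$ in a compact subset of $(0,2)$. Part (iv) shows that the penalty gap determines the residual exponent on each individual problem, in the stated range.

Theorem 2 concerns subdifferentials. Unlike [10], it does not treat general monotone operators, merely uniformly convex functions, or the endpoint $\lambda_n\equiv2$ of (3) when $\mu_1\mu_2=0$.

## 3. Proof of Theorem 2

In this section, $C$ denotes positive constants that depend only on $D,L,M,\lambda_\pm$ and may change from line to line. Constants implicit in $O(\cdot)$ may depend on all the data. We write $\Delta x_n=x_{n+1}-x_n$, and similarly for other sequences.

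### 3.1. Linear algebra

Let $\Pi=\frac1m\mathbf 1\mathbf 1^\top$, and let $M^+$ be the pseudoinverse of $M$. Then $I-\Pi=M^+M=M^\top(M^+)^\top$. In particular, the range of $M^\top$ in $H^m$ consists exactly of the tuples with zero sum.

Since $\Pi L\Pi=0$, we have $L=(I-\Pi)L+\Pi L(I-\Pi)$. Thus
$$
L=M^\top J+Q^\top M,\qquad\text{where } J=(M^+)^\top L,\quad Q^\top=\Pi LM^+ . \tag{8}
$$

Testing (H2) at $\mathbf 1$ gives $\sum_i\mu_i>0$. Hence $D+M^\top M$ is positive definite:
$$
\|x\|^2\le C\big(\|x\|_D^2+\|Mx\|^2\big). \tag{9}
$$
It follows that $\Phi=F+\frac12\|M\cdot\|^2$ is strongly convex. It is therefore bounded below and has bounded sublevel sets. This also gives the existence and uniqueness of $p$ when $v\in M(\operatorname{dom}F)$.

### 3.2. The residual, and proof of (i)

Let $x=X(z)$ and $x'=X(z')$. Since $\partial F-D$ is monotone,
$$\langle z-z',M(x-x')\rangle\ge\langle (D+L)(x-x'),x-x'\rangle .$$
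Expanding the square and using (H2), we obtain, for $0<\lambda\le\lambda_+$,
$$
\|z-z'-\lambda M(x-x')\|^2\le\|z-z'\|^2-\lambda\sigma\|x-x'\|^2. \tag{10}
$$
Take $z=z_{n+1}$, $z'=z_n$ and $\lambda=\lambda_n$. The left side is $\lambda_n^2\|r_{n+1}\|^2$, and $\|z-z'\|^2=\lambda_n^2\|r_n\|^2$. Therefore
$$
\|\Delta x_n\|^2\le C(\delta_n-\delta_{n+1}). \tag{11}
$$
In particular, $\delta_n$ is nonincreasing.

We next show that $\inf_z\|MX(z)\|=\|v\|$. Fix $\hat x\in\operatorname{dom}F$ and put $d=M\hat x$. The function
$$\Psi(x)=F(x)+\langle d,Qx\rangle+\tfrac12\|Mx-d\|^2$$
is strongly convex. For $t>0$, let $\hat x_t$ minimize $\Psi+\frac t2\|M\cdot-d\|^2$, and put $\rho_t=M\hat x_t-d$. Then $\frac t2\|\rho_t\|^2\le\Psi(\hat x)-\inf\Psi$, so $\rho_t\to0$ as $t\to\infty$.

The optimality condition is $-Q^\top d-(t+1)M^\top\rho_t\in\partial F(\hat x_t)$. With $\hat z_t=J\hat x_t-(t+1)\rho_t$, identity (8) turns this into
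$$M^\top\hat z_t+Q^\top\rho_t\in(\partial F+L)(\hat x_t).$$
Hence $\|X(\hat z_t)-\hat x_t\|\le C\|\rho_t\|$, and $MX(\hat z_t)\to d$. So the range of $MX$ is a dense subset of $M(\operatorname{dom}F)$, which proves the claim.

Now run (2) from any other point $z_0'$, with the same $\lambda_n$. By (10), $\sum_n\|x_n-x_n'\|^2<\infty$. Thus
$$\lim\|r_n\|=\lim\|r_n'\|\le\|MX(z_0')\|.$$
Taking the infimum over $z_0'$ gives $\delta_n\to0$, and hence $r_n\to v$.

Suppose that $F(x_n)$ is bounded above along a subsequence. Then so is $\Phi(x_n)$, and the subsequence is bounded. Any weak cluster point $x$ of it satisfies $F(x)<\infty$ and $Mx=v$. This proves (i).

### 3.3. A Lyapunov function

From now on, $v\in M(\operatorname{dom}F)$. Put
$$\xi_n=x_n-p,\qquad e_n=M\xi_n=r_n-v,\qquad h_n=\langle v,e_n\rangle\ge0,$$
so that $\delta_n=\|e_n\|^2+2h_n$. Define
$$u_n=M^\top z_n-Lx_n\in\partial F(x_n),\qquad S_n=F(p)-F(x_n)+\langle u_n,\xi_n\rangle .$$
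The Bregman distance $S_n$ is at least $\frac12\|\xi_n\|_D^2$. By (9),
$$
\|\xi_n\|^2\le C(S_n+\delta_n). \tag{12}
$$
Young's inequality then gives
$$
|\langle J\xi_n,e_n\rangle|+|\langle Q\xi_n,e_n\rangle|\le\tfrac12S_n+C\delta_n. \tag{13}
$$

**Lemma 3.** *There is $K>0$, depending only on $D,L,M,\lambda_\pm$, such that*
$$G_n=S_n+\langle Q\xi_n,e_n\rangle+K\delta_n$$
*satisfies, with $c=\lambda_-/4$,*
$$
\tfrac12(S_n+\delta_n)\le G_n\le C(S_n+\delta_n),\qquad c\,\delta_n\le G_n-G_{n+1}\le C\delta_n. \tag{14}
$$

*Proof.* The first pair of inequalities follows from (13) for all sufficiently large $K$.

The subgradient inequalities at $x_n$ and $x_{n+1}$ give
$$\langle\Delta u_n,\xi_n\rangle\le S_{n+1}-S_n\le\langle\Delta u_n,\xi_{n+1}\rangle .$$
Thus $S_{n+1}-S_n=\langle\Delta u_n,\xi_n\rangle+\pi_n$, where $0\le\pi_n\le\langle\Delta u_n,\Delta x_n\rangle$. Since $\Delta u_n=-\lambda_nM^\top r_n-L\Delta x_n$, inequality (11) yields
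$$
\pi_n\le\frac{\lambda_n}2\big(\delta_n-\delta_{n+1}+\|M\Delta x_n\|^2\big)-\langle L\Delta x_n,\Delta x_n\rangle\le C(\delta_n-\delta_{n+1}).
$$
By (8),
$$\langle\Delta u_n,\xi_n\rangle=-\lambda_n\langle r_n,e_n\rangle-\langle J\Delta x_n,e_n\rangle-\langle Q\xi_n,\Delta e_n\rangle .$$
On the other hand,
$$\langle Q\xi_{n+1},e_{n+1}\rangle-\langle Q\xi_n,e_n\rangle=\langle Q\xi_n,\Delta e_n\rangle+\langle Q\Delta x_n,e_{n+1}\rangle .$$
On adding these identities, the terms $\langle Q\xi_n,\Delta e_n\rangle$ cancel. So $V_n=S_n+\langle Q\xi_n,e_n\rangle$ satisfies
$$V_{n+1}-V_n=\pi_n-\lambda_n\langle r_n,e_n\rangle-\langle J\Delta x_n,e_n\rangle+\langle Q\Delta x_n,e_{n+1}\rangle .$$

Here $\langle r_n,e_n\rangle=\|e_n\|^2+h_n$ lies in $[\delta_n/2,\delta_n]$. Both $\|e_n\|$ and $\|e_{n+1}\|$ are at most $\sqrt{\delta_n}$. By (11), the last two terms therefore have total absolute value at most
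$$C\sqrt{\delta_n}\,\|\Delta x_n\|\le c\,\delta_n+C(\delta_n-\delta_{n+1}).$$
It follows that
$$-C\delta_n\le V_{n+1}-V_n\le-c\,\delta_n+C(\delta_n-\delta_{n+1}).$$
Choosing $K$ also larger than the last constant proves the lemma. ∎

Thus $G_n$ is nonnegative and nonincreasing. Summing (14), with weights $1$ and then $n$, gives
$$
\sum_{n\ge0}\delta_n\le\frac{G_0}c,\qquad \sum_{n=0}^Nn\delta_n\le\frac1c\sum_{n=0}^NG_n. \tag{15}
$$
Summing instead from $\lfloor n/2\rfloor$ to $n$, and using (12) and the monotonicity of both sequences, gives
$$
\|\xi_n\|^2+(n+1)\delta_n\le C\,G_{\lfloor n/2\rfloor}. \tag{16}
$$
It remains to estimate $G_n$.

### 3.4. Summing the Lyapunov function

The next lemma handles the case $v\neq0$.

**Lemma 4.** *There is $y_0\in H^k$ such that*
$$|\langle Lp,x-p\rangle-\langle y_0,Mx-v\rangle|\le C\langle v,Mx-v\rangle\qquad(x\in\operatorname{dom}F).$$
*If $v=0$, it satisfies $Lp=M^\top y_0$.*

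*Proof.* Put $g=M^\top v=M^\top Mp$. Since $L^\top\mathbf 1\perp\mathbf 1$, there is $\gamma\in\mathbb R^m$ with $L^\top\mathbf 1=M^\top M\gamma$. Then $\sum_i(Lp)^i=\sum_i\gamma_ig^i$. Hence
$$Lp=M^\top y_0+(\gamma_ig^i)_{i=1}^m$$
for some $y_0\in H^k$.

Let $x\in\operatorname{dom}F$. Replacing only the $i$th component of $p$ by $x^i$ gives a point of $\operatorname{dom}F$. By (5), $\langle g^i,x^i-p^i\rangle\ge0$ for each $i$. These numbers sum to $\langle v,Mx-v\rangle$, so the inequality holds with $C\ge\max_i|\gamma_i|$. If $v=0$, then $g=0$. ∎

Fix $y\in H^k$, to be chosen later, and put
$$\Lambda_n=\sum_{j<n}\lambda_j,\qquad \zeta_n=z_n+\Lambda_nv-y_0-y .$$
Then $\zeta_{n+1}=\zeta_n-\lambda_ne_n$. We have
$$\langle u_n,\xi_n\rangle=\langle z_n,e_n\rangle-\langle Lp,\xi_n\rangle-\langle L\xi_n,\xi_n\rangle.$$
By (8) and Lemma 4, it follows that
$$
S_n=F(p)-F(x_n)+\langle\zeta_n+y,e_n\rangle-\Lambda_nh_n-\langle(J+Q)\xi_n,e_n\rangle+\tau_n,\qquad|\tau_n|\le Ch_n. \tag{17}
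$$

Let $\eta_n=\max\{0,\,F(p)-F(x_n)+\langle y,e_n\rangle\}$. From (13), (17) and $h_n\geq 0$ we get
$$\tfrac12S_n\le\eta_n+\langle\zeta_n,e_n\rangle+C\delta_n .$$
Multiply by $2\lambda_n$ and use
$$2\lambda_n\langle\zeta_n,e_n\rangle=\|\zeta_n\|^2-\|\zeta_{n+1}\|^2+\lambda_n^2\|e_n\|^2.$$
Summing over $n$, and using (14) and (15), gives
$$
\sum_{n=0}^NG_n+\|\zeta_{N+1}\|^2\le C_1\Big(G_0+\|\zeta_0\|^2+\sum_{n=0}^N\eta_n\Big), \tag{18}
$$
where $C_1$ depends only on $D,L,M,\lambda_\pm$.

### 3.5. Proof of (ii)

Taking $x=p$ shows that $\omega\ge0$. The function $\omega$ is nonincreasing because $\|Mx\|\ge\|v\|$ on $\operatorname{dom}F$. By strong convexity, the supremum defining $\omega(t)$ is attained at some $\bar x_t$, and
$$\Phi(\bar x_t)+\frac{t-1}2\big(\|M\bar x_t\|^2-\|v\|^2\big)\le\Phi(p).$$
So $(\bar x_t)$ is bounded, and $M\bar x_t\to v$ as $t\to\infty$ by (5). Weak lower semicontinuity and the definition of $p$ give $\liminf_{t\to\infty} F(\bar x_t)\ge F(p)$. Since $\omega(t)\le F(p)-F(\bar x_t)$, we obtain $\omega(t)\to0$.

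Take $y=0$ and $\varepsilon=\min\{1,c/C_1\}$. By the definition of $\omega$,
$$\eta_n\le\omega(1+\varepsilon n)+\tfrac12(1+\varepsilon n)\delta_n .$$
Insert this in (18). By (15),
$$\frac{C_1\varepsilon}2\sum_{n=0}^Nn\delta_n\le\frac12\sum_{n=0}^NG_n,$$
so this term can be absorbed into the left side. Each integer occurs at most $1+1/\varepsilon$ times among the numbers $\lfloor1+\varepsilon n\rfloor$. Therefore
$$(N+1)G_N\le\sum_{n=0}^NG_n\le C\Big(G_0+\|\zeta_0\|^2+\sum_{j=1}^{N+1}\omega(j)\Big).$$
Together with (16), this proves (6). It also shows that $G_n\to0$.

Finally, $\delta_n=o(1/n)$ gives $\|e_n\|=o(n^{-1/2})$, $\|\zeta_n\|=o(n^{1/2})$ and $\Lambda_nh_n\to0$. Since $S_n\to0$, identity (17) yields $F(x_n)\to F(p)$.

### 3.6. Proof of (iii)

The hypothesis says that $M^\top y\in\partial F(p)$ for some $y$. With this choice of $y$, every $\eta_n$ vanishes. By (18), $(G_n)$ is summable and $(\zeta_n)$ is bounded. A nonincreasing summable sequence is $o(1/n)$, so $G_n=o(1/n)$. Now (16) gives the first two rates, and (17) gives the third.

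Suppose that $z^*$ is a fixed point, and put $x^*=X(z^*)$. Then $Mx^*=0$, so $v=0$. By (8), $M^\top(z^*-Jx^*)\in\partial F(x^*)$. Thus $x^*$ minimizes $F$ on $\ker M$, that is, $x^*=p$.

By Lemma 4, the vector $y=z^*-y_0$ satisfies $M^\top y=M^\top z^*-Lp\in\partial F(p)$. For this choice, $\zeta_0=z_0-z^*$. Since $X$ is Lipschitz, $\|\xi_0\|\le C\|\zeta_0\|$. Also
$$S_0\le\langle u_0-M^\top y,\xi_0\rangle=\langle M^\top\zeta_0-L\xi_0,\xi_0\rangle\le C\|\zeta_0\|^2 .$$
Hence $G_0\le C\|\zeta_0\|^2$, and (18) gives $(N+1)G_N\le C\|\zeta_0\|^2$. With (16), this proves (7).

### 3.7. Proof of (iv)

If $\omega(t)=O(t^{-s})$, then (6) gives both stated rates.

Conversely, suppose that $\delta_n=O(n^{-1-s})$, and take $y=0$. Since $G_n\to0$, inequality (14) and the recursion for $\zeta_n$ give
$$
G_n\le C\sum_{j\ge n}\delta_j=O(n^{-s}),\qquad\|\zeta_n\|^2=O(n^{1-s}). \tag{19}
$$

Let $x\in\operatorname{dom}F$, and put $\xi=x-p$, $e=M\xi$ and $h=\langle v,e\rangle\ge0$. The subgradient inequality at $x_n$, together with $S_n\ge\frac12\|\xi_n\|_D^2$, gives
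$$F(p)-F(x)\le S_n-\langle u_n,\xi\rangle-\tfrac12\|\xi-\xi_n\|_D^2\le2S_n-\langle u_n,\xi\rangle-\tfrac14\|\xi\|_D^2 .$$
By (8) and Lemma 4,
$$-\langle u_n,\xi\rangle\le-\langle\zeta_n,e\rangle+(\Lambda_n+C)h+\langle J\xi_n,e\rangle+\langle e_n,Q\xi\rangle .$$
For $n\ge1$, Young's inequality, (9) and (12) give
$$
\begin{aligned}
|\langle\zeta_n,e\rangle|&\le\|\zeta_n\|^2/n+n\|e\|^2,\\
|\langle J\xi_n,e\rangle|&\le CG_n+\|e\|^2,\\
|\langle e_n,Q\xi\rangle|&\le\tfrac14\big(\|\xi\|_D^2+\|e\|^2\big)+C\delta_n .
\end{aligned}
$$
Since $\|e\|^2+2h=\|Mx\|^2-\|v\|^2$, there is a constant $C_2\ge1$ such that
$$F(p)-F(x)\le CG_n+\frac{\|\zeta_n\|^2}n+\frac{C_2n}2\big(\|Mx\|^2-\|v\|^2\big)$$
for all $x\in\operatorname{dom}F$ and $n\ge1$. By (19), $\omega(C_2n)=O(n^{-s})$. The monotonicity of $\omega$ completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 1

Put $\mu=1/\beta-1$ and $z_n=q+w_n/\beta$. With $\iota$ denoting indicator functions, let
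$$f_1=\iota_A+\frac\mu2\|\cdot-q\|^2,\qquad f_2=\iota_B+\frac\mu2\|\cdot-q\|^2 .$$
Then $\operatorname{prox}_{f_1}z=P_A(q+\beta(z-q))$, and likewise for $f_2$. So (1) is exactly (3), with $x_n=(a_n,b_n)$ and $\lambda_n=2\alpha$; compare [2].

Condition (4) reads $2\alpha<2+\mu$, which is $\alpha<(1+\beta)/(2\beta)$. Also $M(\operatorname{dom}F)=A-B$, and $v\in A-B$ if and only if $E\neq\emptyset$. Theorem 2(i) gives $a_n-b_n\to v$.

**(a)** By Theorem 2(i), $\|a_n-q\|^2+\|b_n-q\|^2\to\infty$. Since $a_n-b_n$ is bounded, both norms tend to infinity.

**(b)** We have $p=(a,a-v)$, where $a$ minimizes $\|a-q\|^2+\|a-v-q\|^2$ over $E$. For $a',a''\in E$, the vector $a'-(a''-v)$ lies in $A-B$. By (5), $\langle v,a'-a''\rangle\ge0$, and by symmetry $\langle v,\cdot\rangle$ is constant on $E$. The two squared norms therefore differ by a constant on $E$, so $a=P_Eq$. Now apply Theorem 2(ii).

**(c)** We have
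$$\partial f_1(a^*)+\partial f_2(a^*)=N_A(a^*)+N_B(a^*)+2\mu(a^*-q).$$
This set contains $0$ exactly when (CQ) holds. Apply Theorem 2(iii), with $z^*=q+w^*/\beta$.

**(d)** Put $\rho=\|a^*-q\|$. In the supremum defining $\omega$, it suffices to consider pairs $(a,b)\in A\times B$ with $F(a,b)\le F(p)$. Such a pair satisfies $\|a-q\|,\|b-q\|\le2\rho$, so $\ell:=\|a-b\|\le4\rho$. The error bound gives
$$\rho-\|a-q\|\le\kappa\ell^\theta,\qquad\rho-\|b-q\|\le\kappa\ell^\theta+\ell .$$
Using $\rho^2-r^2\le2\rho(\rho-r)$, we get $F(p)-F(a,b)\le\kappa'\ell^\theta$ for some constant $\kappa'$. Hence
$$\omega(t)\le\sup_{\ell\ge0}\big(\kappa'\ell^\theta-\tfrac t2\ell^2\big)=O\big(t^{-\theta/(2-\theta)}\big).$$
Apply Theorem 2(iv) with $s=\theta/(2-\theta)$. ∎

The same improvement holds for the many-set result [1, Theorem 5.1].

**Corollary 5.** *Let $A_1,\dots,A_r\subset H$ be nonempty closed convex sets, and let $Z=\operatorname{argmin}_x\sum_id(x,A_i)^2$. Run AAMR in $H^r$, with parameters as in Theorem 1, taking $A$ to be the diagonal, $B=\prod_iA_i$, and $(q,\dots,q)$ as the point to be projected. If $Z\ne\emptyset$, the common component of $a_n$ converges strongly to $P_Zq$. Otherwise its norm tends to infinity. In particular, it converges to the projection of $q$ onto $\bigcap_iA_i$ whenever this intersection is nonempty.*

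*Proof.* The points of the diagonal nearest to $B$ are exactly the tuples $(x,\dots,x)$ with $x\in Z$. Apply Theorem 1(a) and (b). ∎

## 5. Optimality

The next result shows that none of the little-$o$ rates in Theorem 1 can be improved. It also shows that, without (CQ), the shadows can converge arbitrarily slowly.

**Proposition 6.** *Fix $\alpha,\beta$ as in Theorem 1 and a positive sequence $\varphi_n\to0$. There are closed subspaces $A,B\subset\ell^2$ with $A\cap B=\{0\}$ for which the following hold.*

1. *For $q=0$, where (CQ) holds, and some $w_0$,*
$$\limsup_n\frac{\sqrt n\,\|a_n\|}{\varphi_n}=\limsup_n\frac{n\|a_n-b_n\|}{\varphi_n}=\infty .$$
2. *For some $q$ and $w_0$,*
$$\limsup_n\frac{\|a_n\|}{\varphi_n}=\limsup_n\frac{\sqrt n\,\|a_n-b_n\|}{\varphi_n}=\infty .$$

*Proof.* First let $A,B$ be lines through the origin of $\mathbb R^2$, at angle $\vartheta$. Put $\chi=2\beta-1$ and $R=(2\beta P_B-I)(2\beta P_A-I)$. Then
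$$\det R=\chi^2,\qquad\operatorname{tr}R=1+\chi^2-4\beta^2\sin^2\vartheta .$$
For small $\varepsilon>0$, choose $\vartheta\in(0,\pi/2)$ with
$$\sin^2\vartheta=\frac{\varepsilon(1-\varepsilon-\chi^2)}{4\beta^2(1-\varepsilon)} .$$
Then $1-\varepsilon$ is an eigenvalue of $R$. Let $w$ be a corresponding unit eigenvector, and put $a=P_Aw$ and $b=P_B(2\beta a-w)$.

We have $Rw=w-2\beta(a-b)$. Also, every orthogonal projector $P$ satisfies
$$\|(2\beta P-I)x\|^2=\|x\|^2-4\beta(1-\beta)\|Px\|^2.$$
Hence
$$\|a-b\|=\frac\varepsilon{2\beta},\qquad\|a\|^2+\|b\|^2=\frac{2\varepsilon-\varepsilon^2}{4\beta(1-\beta)} .$$
So $\|a\|$ and $\|b\|$ are both of exact order $\sqrt\varepsilon$ as $\varepsilon\to0$. With $q=0$ and starting point $w$, the shadows are $(1-\alpha\varepsilon)^n(a,b)$.

Next put
$$\hat q=\frac{(2\beta-1)a-b}{2(1-\beta)},\qquad\hat w=-a-\hat q,\qquad w^*=\hat w+w .$$
Then
$$\hat q+w^*=w-a\in A^\perp,\qquad (1-2\beta)\hat q-w^*=2\beta a-w-b\in B^\perp .$$
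So $w^*$ is a fixed point of (1) for $q=\hat q$, and both of its shadows are zero. The iteration is affine, so the shadows from the starting point $\hat w=w^*-w$ are $-(1-\alpha\varepsilon)^n(a,b)$. Note that $\|\hat q\|+\|\hat w\|=O(\sqrt\varepsilon)$.

Choose sufficiently large integers $n_1<n_2<\cdots$ with $\varphi_{n_j}\le4^{-j}$. Take the orthogonal direct sum of the planar examples with $\varepsilon_j=1/n_j$, and mark the vectors of the $j$th plane by a superscript $(j)$. The resulting subspaces meet only at $0$, and the iteration acts on each plane separately. The numbers $(1-\alpha/n_j)^{n_j}$ are bounded away from zero.

For assertion 1, take $q=0$ and $w_0=(2^{-j}w^{(j)})_j$. Looking only at the $j$th plane gives
$$\|a_{n_j}\|\ge c'\,2^{-j}n_j^{-1/2},\qquad\|a_{n_j}-b_{n_j}\|\ge c'\,2^{-j}n_j^{-1},$$
with $c'>0$ independent of $j$. This proves assertion 1.

For assertion 2, take $q=(2^{-j}\sqrt{n_j}\,\hat q^{(j)})_j$ and $w_0=(2^{-j}\sqrt{n_j}\,\hat w^{(j)})_j$. Both vectors lie in $\ell^2$. The two lower bounds are now multiplied by $\sqrt{n_j}$, which proves assertion 2. ∎

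**Example 7 (tangent discs).** Let $A$ and $B$ be the closed unit discs centred at $(1,1)$ and $(-1,1)$, and let $q=(q_1,q_2)$ with $q_2\ne1$. This is the example in [1, §4] for which (CQ) fails and $\|w_n\|\to\infty$.

Here $a^*=(0,1)$, and every $a=(a^1,a^2)\in A$ satisfies $\|a-a^*\|^2\le2a^1\le2d(a,B)$. Theorem 1(d) with $\theta=\frac12$ gives $a_n\to a^*$ and
$$\|a_n-b_n\|=O(n^{-2/3}).$$

The exponent $2/3$ is exact. Testing $\omega$ with the pair of points $\big(\pm(1-\sqrt{1-\tau^2}),\,1+\tau\big)$, for $|\tau|\le1$, gives
$$\omega(t)\ge2\mu\tau(q_2-1)-2\mu\tau^2-2t\tau^4 .$$
Choose $\tau$ with the sign of $q_2-1$ and with $|\tau|$ a small fixed multiple of $t^{-1/3}$. Then $\omega(t)\ge c't^{-1/3}$ for some $c'>0$ and all large $t$. By Theorem 2(iv), $\|a_n-b_n\|$ is not $O(n^{-\gamma})$ for any $\gamma>2/3$.

## References

1. F. J. Aragón Artacho, R. Campoy, *A new projection method for finding the closest point in the intersection of convex sets*, Comput. Optim. Appl. 69 (2018). arXiv:1605.07421.
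2. F. J. Aragón Artacho, R. Campoy, *Computing the resolvent of the sum of maximally monotone operators with the averaged alternating modified reflections algorithm*, J. Optim. Theory Appl. 181 (2019).
3. F. J. Aragón Artacho, R. Campoy, M. K. Tam, *Strengthened splitting methods for computing resolvents*, Comput. Optim. Appl. 80 (2021). arXiv:2011.01796.
4. J.-B. Baillon, R. E. Bruck, S. Reich, *On the asymptotic behavior of nonexpansive mappings and semigroups in Banach spaces*, Houston J. Math. 4 (1978).
5. H. H. Bauschke, J. M. Borwein, *Dykstra's alternating projection algorithm for two sets*, J. Approx. Theory 79 (1994).
6. H. H. Bauschke, W. L. Hare, W. M. Moursi, *On the range of the Douglas–Rachford operator*, Math. Oper. Res. 41 (2016).
7. H. H. Bauschke, W. M. Moursi, *On the Douglas–Rachford algorithm for solving possibly inconsistent optimization problems*. arXiv:2106.11547.
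8. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
9. K. Bredies, E. Chenchene, E. Naldi, *Graph and distributed extensions of the Douglas–Rachford method*, SIAM J. Optim. 34 (2024).
10. R. S. Burachik, B. I. Caldwell, C. Y. Kaya, W. M. Moursi, M. Saurette, *On the Douglas–Rachford and Peaceman–Rachford algorithms in the presence of uniform monotonicity and the absence of minimizers*. arXiv:2201.06661.
11. R. Campoy, C. López-Pastor, D. Torregrosa-Belén, *Graph splitting algorithms for inconsistent feasibility problems*. arXiv:2611.02825.
12. M. N. Dao, H. M. Phan, *Computing the resolvent of the sum of operators with application to best approximation problems*, Optim. Lett. 14 (2020). arXiv:1809.03921.
13. D. Davis, W. Yin, *Faster convergence rates of relaxed Peaceman–Rachford and ADMM under regularity assumptions*, Math. Oper. Res. 42 (2017). Section numbers refer to arXiv:1407.5210.
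14. Y. Jiao, Q. Jin, X. Lu, W. Wang, *Alternating direction method of multipliers for linear inverse problems*, SIAM J. Numer. Anal. 54 (2016). arXiv:1601.02773.
15. K. Liu, J. Hu, *Sharp last-iterate objective bounds for Douglas–Rachford splitting*. arXiv:2612.01305.
16. E. K. Ryu, Y. Liu, W. Yin, *Douglas–Rachford splitting and ADMM for pathological convex optimization*, Comput. Optim. Appl. 74 (2019). arXiv:1801.06618.
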